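\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Shorter progressions in $k$-AP free sets]{A simple proof of the Fox--Pohoata theorem on shorter progressions in $k$-AP free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many $s$-term arithmetic progressions can $n$ integers span if they span none of length $k$, where $k>s\geq 3$? Fox and Pohoata showed that the maximum is $n^{2-o(1)}$, and that its ratio to $n^2$ is polynomially related to the extremal density $\delta=r_k(n)/n$ in Szemer\'edi's theorem. We give a short proof from first principles. It also sharpens both of their exponents: for every $n\geq s$, the maximum lies between $(\delta/24)^{s-1}n^2$ and $4\delta^{1/6}n^2$.
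\end{abstract}

\maketitle

\section{Introduction}

For $k\geq 3$, call a set of integers \emph{$k$-AP free} if no $k$ distinct elements of it form an arithmetic progression, and write $r_k(n)$ for the largest cardinality of such a set inside $\{1,\ldots,n\}$. Szemer\'edi \cite{Sz} proved that $r_k(n)/n$ tends to zero, and quantitative versions of his theorem can be found in \cite{Gowers, KM, LSS}, among other places. Behrend \cite{Behrend} showed that the decay is slow. In particular,
\begin{equation}\label{behrend}
r_k(n)\geq r_3(n)\geq n^{1-o(1)}.
\end{equation}
His brief argument is recalled at the end of this note.

Given a finite set $A$ of integers, let $f_s(A)$ count the $s$-element subsets of $A$ that are arithmetic progressions. For $k>s\geq 3$, let $f_{s,k}(n)$ be the maximum of $f_s(A)$ over $k$-AP free sets $A$ of size $n$. A progression of given length is determined by its two smallest terms, so $f_{s,k}(n)\leq n^2/2$. Erd\H{o}s \cite[page 119]{Erdos} asked whether the growth exponent of $f_{3,k}(n)$ stays below $2$ for each $k$. Simmons and Abbott \cite{SA} showed that this exponent is at least $1.623$ when $k=4$, and that it approaches $2$ as $k$ grows. The question was answered by Fox and Pohoata \cite{FP}.

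\begin{theorem}[Fox and Pohoata]\label{main}
If $k>s\geq 3$ are fixed, then $f_{s,k}(n)=n^{2-o(1)}$.
\end{theorem}

They deduced this from a more precise result: there are absolute constants $c,C>0$ such that, whenever $k>s\geq 3$ and $n$ is large enough,
\begin{equation}\label{FPbounds}
\left(\frac{c\, r_k(n)}{n}\right)^{2(s-2)}n^2\leq f_{s,k}(n)\leq \left(\frac{r_k(n)}{n}\right)^{C}n^2.
\end{equation}
The exponent in their upper bound is $1/25$. The purpose of this note is to give a simpler proof of \eqref{FPbounds}, in the following stronger form.

\begin{theorem}\label{bounds}
Let $k>s\geq 3$ and $n\geq s$ be integers, and put $\delta=r_k(n)/n$. Then
$$\left(\frac{\delta}{24}\right)^{s-1}n^2\leq f_{s,k}(n)\leq 4\,\delta^{1/6}\,n^2.$$
\end{theorem}

Theorem \ref{bounds} gives \eqref{FPbounds} for all $n\geq s$, with $c=1/24$ and $C=1/18$. For the lower bound, note that $s-1\leq 2(s-2)$. For the upper bound, the ratio $p=f_{s,k}(n)/n^2$ is at most $1/2$, so $p^3\leq p/4\leq\delta^{1/6}$. Theorem \ref{main} also follows, since $\delta=n^{-o(1)}$ by \eqref{behrend}.

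The only earlier proof of \eqref{FPbounds} that we know is the original one. Its upper bound combines the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequality and Ruzsa's modelling lemma to move a large part of $A$ into a short interval by a Freiman isomorphism. Our main observation is that the map only has to avoid creating progressions, and that this can be arranged by discarding possible middle terms. The cost for a set $B$ is then governed by $B+B$ rather than $B+B-B-B$, so no inequality for iterated sumsets is needed. Sets with small sumset come from a direct count, because the common differences of the three-term progressions centred at a given point form a symmetric set.

For the lower bound we keep Fox and Pohoata's idea of placing $s$ translates of a $k$-AP free set far apart. To give this configuration about $n$ points, they invert $r_k$ and control the result with a product inequality for $r_k$ and Rankin's lower bound. We instead repeat a smaller configuration, which removes those steps and improves the exponent. The sources of the other ideas are indicated where they are used. The proof of Theorem \ref{bounds} relies on no outside result.

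\section{Proof of Theorem \ref{bounds}}

The only property of $r_k$ that we need comes from covering an interval of length $u$ by intervals of length $v$. For all positive integers $u$ and $v$, it gives
\begin{equation}\label{cover}
r_k(u)\leq\left\lceil\frac uv\right\rceil r_k(v)\leq (u+v)\,\frac{r_k(v)}{v}.
\end{equation}

We begin with the upper bound, which rests on the lemma below. Compressing a set by a dilation, in order to compare its size with $r_k$, is Ruzsa's idea \cite{Ruzsa}. Following a random dilation by a deletion step is also a known device; see \cite{GW, OBryant} for its use in constructing progression-free sets.

\begin{lemma}\label{compress}
Every nonempty finite $k$-AP free set $B\subset\mathbb Z$ satisfies
$$|B|\leq 2\,r_k\bigl(8|B+B|\bigr).$$
\end{lemma}

\begin{proof}
Write $\{t\}$ for the fractional part of $t$, and $\|t\|$ for the distance from $t$ to the nearest integer. Put $N=8|B+B|$ and choose $\theta\in[0,1)$ uniformly at random. Discard $y\in B$ if
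$$\|\theta(w-2y)\|<2/N\quad\text{for some } w\in B+B \text{ with } w\neq 2y.$$
A nonzero integer multiple of $\theta$ is uniform modulo $1$, so each $y$ is discarded with probability at most $|B+B|\cdot 4/N=1/2$. Fix a value of $\theta$ for which the set $B'$ of remaining elements has size at least $|B|/2$, and define
$$\phi:B'\to\{0,\ldots,N-1\},\qquad \phi(x)=\lfloor N\{\theta x\}\rfloor.$$

Suppose that $x,y,z\in B'$ satisfy $\phi(x)+\phi(z)=2\phi(y)$. Each rounding error lies in $[0,1)$, so
$$\|\theta(x+z-2y)\|\leq\bigl|\{\theta x\}+\{\theta z\}-2\{\theta y\}\bigr|<2/N.$$
As $y$ was not discarded, this forces $x+z=2y$. The case $z=x$ shows that $\phi$ is injective. Applied to triples of consecutive terms, the same implication shows that a $k$-term progression in $\phi(B')$ would come from one in $B'$. Hence $\phi(B')$ is $k$-AP free, and $|B|/2\leq|\phi(B')|\leq r_k(N)$.
\end{proof}

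Now let $A$ be a $k$-AP free set of $n$ integers. For $a\in A$, put
$$D_a=\{d\in\mathbb Z:\ a-d\in A\text{ and }a+d\in A\}.$$
Then $D_a=-D_a$. Since $a+D_a\subset A$, the set $D_a$ is $k$-AP free and has at most $n$ elements. Also $\sum_{a\in A}|D_a|=n+2f_3(A)$. We will bound $\sum_a|D_a|^2$ using popular differences. This kind of count comes from Gowers' proof of the Balog--Szemer\'edi theorem \cite{Gowers}, and the versions closest to ours are those of Schoen \cite{Schoen} and of Reiher and Schoen \cite[Lemma 3.1]{RS}.

Let $\rho(x)$ be the number of representations of $x$ as a difference of two elements of $A$. Set
$$\varepsilon=\delta^{1/3}\leq 1,\qquad P=\{x\in\mathbb Z:\ \rho(x)\geq\varepsilon n\}.$$
Since $\sum_x\rho(x)=n^2$, we have $|P|\leq n/\varepsilon$. Let $B_a$ consist of those $d\in D_a$ such that $d+e\in P$ for at least two thirds of the elements $e\in D_a$. We treat $D_a\setminus B_a$ and $B_a$ in turn.

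A triple $(a,d,e)$ with $a\in A$, $d,e\in D_a$ and $d+e=x$ yields two representations
$$x=(a+d)-(a-e)=(a+e)-(a-d),$$
and this ordered pair of representations determines the triple. So each $x$ arises from at most $\rho(x)^2$ triples. On the other hand, each pair $(a,d)$ with $d\in D_a\setminus B_a$ extends to more than $|D_a|/3$ triples with $d+e\notin P$. Therefore
\begin{equation}\label{outside}
\sum_{a\in A}|D_a\setminus B_a|\,|D_a|\leq 3\sum_{x\notin P}\rho(x)^2\leq 3\varepsilon n\sum_x\rho(x)=3\varepsilon n^3.
\end{equation}

Next let $b,b'\in B_a$. Because $D_a=-D_a$, each of the conditions $b+e\in P$ and $b'-e\in P$ holds for at least two thirds of the elements $e\in D_a$, so both hold for at least one third. The identity $b+b'=(b+e)+(b'-e)$ then shows that every element of $B_a+B_a$ has at least $|D_a|/3$ representations as the sum of an ordered pair from $P$. Thus
$$|B_a+B_a|\,|D_a|\leq 3|P|^2\leq 3\varepsilon^{-2}n^2.$$
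Lemma \ref{compress} and \eqref{cover} give $|B_a|\leq 2\delta\,(8|B_a+B_a|+n)$, which is also true if $B_a$ is empty. Multiplying by $|D_a|$ and using $\delta=\varepsilon^3$, we obtain
\begin{equation}\label{inside}
|B_a|\,|D_a|\leq 2\delta\,(24\varepsilon^{-2}n^2+n^2)\leq 50\varepsilon n^2.
\end{equation}

Summing \eqref{inside} over $a\in A$ and adding \eqref{outside} gives $\sum_a|D_a|^2\leq 53\varepsilon n^3$. By the Cauchy--Schwarz inequality,
$$n+2f_3(A)=\sum_{a\in A}|D_a|\leq\sqrt{53\varepsilon}\;n^2\leq 8\,\delta^{1/6}n^2.$$
An $s$-term progression is determined by its first three terms, so $f_s(A)\leq f_3(A)\leq 4\delta^{1/6}n^2$. This is the upper bound in Theorem \ref{bounds}.

\bigskip

We turn to the lower bound, where the following observation is used twice.
\begin{itemize}
\item[$(*)$] Suppose that we are given fewer than $k$ sets, each $k$-AP free and of diameter less than $L$, and that points of different sets are at distance at least $L$. Then their union is $k$-AP free.
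\end{itemize}
Indeed, a $k$-term progression in the union has two terms in the same set, so its common difference is less than $L$. Any two consecutive terms then lie in the same set, and hence so do all $k$ terms, which is impossible.

Applying $(*)$ to two extremal sets placed far apart shows that $f_{s,k}(m+m')\geq f_{s,k}(m)+f_{s,k}(m')$. Consequently, for $1\leq m\leq n$,
\begin{equation}\label{copies}
f_{s,k}(n)\geq\left\lfloor\frac nm\right\rfloor f_{s,k}(m)\geq\frac{n}{2m}\,f_{s,k}(m).
\end{equation}
The configuration to be repeated is the one from \cite{FP}, with the translates chosen by the pigeonhole principle rather than at random.

\begin{lemma}\label{translates}
If $N$ is a positive integer and $r=r_k(N)$, then $f_{s,k}(sr)\geq r^s/(4N)^{s-2}$.
\end{lemma}

\begin{proof}
Take a $k$-AP free set $S\subset\{1,\ldots,N\}$ of size $r$, and sort the tuples $x=(x_1,\ldots,x_s)\in S^s$ into classes according to their second differences
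$$x_{i-1}-2x_i+x_{i+1},\qquad 2\leq i\leq s-1.$$
These are integers in $(-2N,2N)$, so some class contains at least $r^s/(4N)^{s-2}$ tuples. Fix a tuple $y$ in that class and let
$$A=\bigcup_{i=1}^s\,(S-y_i+3iN).$$
The $i$th translate has diameter less than $N$ and lies in $(3iN-N,\,3iN+N)$. Hence $|A|=sr$, and $A$ is $k$-AP free by $(*)$ with $L=N$. For each $x$ in the class of $y$, the increasing sequence $(x_i-y_i+3iN)_{i=1}^s$ lies in $A$ and has all second differences zero, so it is an arithmetic progression. Different tuples $x$ give different progressions.
\end{proof}

Now take $N=\lfloor n/s\rfloor\geq n/(2s)$ and $r=r_k(N)$. Then $sr\leq n$, and \eqref{cover} with $u=n$ and $v=N$ gives $r/N\geq\delta/2$. By \eqref{copies} and Lemma \ref{translates},
$$f_{s,k}(n)\geq\frac{n}{2sr}\cdot\frac{r^s}{(4N)^{s-2}}=\frac{2nN}{s}\left(\frac{r}{4N}\right)^{s-1}\geq\frac{n^2}{s^2}\left(\frac{\delta}{8}\right)^{s-1}\geq\left(\frac{\delta}{24}\right)^{s-1}n^2,$$
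where the last step uses $s^2\leq 3^{s-1}$ for $s\geq 3$. Theorem \ref{bounds} is proved. \qed

\bigskip

Finally, here is Behrend's argument \cite{Behrend} for \eqref{behrend}, which was needed only to pass from Theorem \ref{bounds} to Theorem \ref{main}. Fix $t\geq 3$, let $n$ be large, and put $M=\lfloor n^{1/t}/2\rfloor$. The squared length of a vector in $\{0,\ldots,M-1\}^t$ takes at most $tM^2$ values, so at least $M^{t-2}/t$ of these vectors lie on one sphere. Read them as the digit strings of integers in base $2M$. These integers lie in $\{0,\ldots,n-1\}$. They form a $3$-AP free set, because adding two of them produces no carries and a sphere contains no three collinear points. Thus $r_3(n)\geq n^{1-2/t-o(1)}$ for every fixed $t$, which gives \eqref{behrend}.

\end{document}
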